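\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the consistency of superluminal neutrinos with the absence of Cherenkov-like decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that neutrinos can be superluminal in a local field theory with ordinary conservation of energy and momentum, while pair emission and neutrino splitting stay kinematically forbidden. For any prescribed speed on any finite range of momenta, we construct a gauge-invariant extension of the standard model, with operators of dimension at most four, in which the neutrinos from weak decays travel at that speed to any given accuracy. Pion decay remains open, the electron remains stable, and only arbitrarily soft photons can be radiated. These stability conditions therefore set no model-independent limit on the neutrino time of flight. They do restrict the underlying theory. With any number of fermion fields of maximal velocity $c$, a state stable against pair emission obeys $v-1\leq\frac32[2m_e(c^2-1)/E]^{2/3}$, and the exponent is optimal.
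\end{abstract}

\maketitle

In 2011 the OPERA collaboration announced a muon neutrino speed $v=1+\delta$ with $\delta\simeq2.5\times10^{-5}$~\cite{opera11}. Cohen and Glashow objected that such neutrinos would be degraded by $\nu\rightarrow\nu+e^++e^-$ before reaching Gran Sasso~\cite{CG}, and Bi {\it et al.} objected that pions could not produce them~\cite{Bi}. The anomaly proved to be instrumental, and a dedicated run gave $-1.8\times10^{-6}<\delta<2.3\times10^{-6}$~\cite{opera13}. The objections have since become the source of the strongest limits on neutrino speeds~\cite{KM3,CCR}. Recently Bustamante {\it et al.} added the process $e\rightarrow e+\nu+\bar\nu$, which constrains subluminal neutrinos. From power-law dispersion relations they concluded that an observable time delay needs an astrophysical origin, a Lorentz violation common to all particles, or physics beyond the standard effective field theory~\cite{Bustamante}. In the following we ask whether a speed different from that of light really forces these decays, and we find that it does not.

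Several ways around the objections have been proposed. Amelino-Camelia {\it et al.} deformed the Lorentz transformations~\cite{AFKS}. Zhou and Ma kept them, and let the Lorentz violation matrix $\Delta^{\alpha\beta}$ of the neutrino transform along with its momentum~\cite{ZhouMa}. This closes the decays because $E^2-p^2$ is then constant. For the same reason the slope $dE/dp$ along their family of time-like states is $p/E<1$, and a superluminal speed appears only when $\Delta^{\alpha\beta}$ is held fixed. Giudice, Sibiryakov and Strumia placed the Lorentz violation in heavy gauge singlets~\cite{GSS}, an idea that we borrow. Marfatia {\it et al.} used a light superluminal sterile neutrino, but the large mixing that it needs conflicts with atmospheric data~\cite{Marfatia}. Villante and Vissani found pair emission unavoidable except for very peculiar dispersion laws~\cite{VV}. Ciuffoli {\it et al.} strengthened this with the splitting $\nu\rightarrow\nu+\nu+\bar\nu$, and remarked that many deep and narrow subluminal troughs in $v(p)$ would escape their argument~\cite{Ciuffoli}. That remark is the closest precedent of the sawtooth used below. With such a law, however, the neutrinos in the troughs arrive late. Our construction has no such late population, and it comes from a local Lagrangian.

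We assume that energy and momentum are additively conserved, and that electrons, muons, mesons and photons obey special relativity with light speed 1. Kinematics is that of the quadratic Lagrangian. We give the three flavors identical copies of one sector with a common mass $m$, so the observed mass splittings are neglected. Fix a range $0<P_0\leq p\leq P$, a smooth function $v(p)$ on it, tolerances $0<\epsilon\leq1/4$ and $\epsilon'>0$, and energies $q_{\max}>0$ and $\Lambda\geq2m_e$. Let
\begin{equation}\label{mass}
0<m\leq\min\Big\{\epsilon P_0,\ \tfrac12m_e\sqrt{P_0/P}\Big\},
\end{equation}
which allows realistic masses. We prove that there is a local, Hermitian, gauge-invariant and rotationally invariant theory, with finitely many fields and operators of dimension at most four, that has the following properties.

(i) At every $p$ in the range, the active neutrino has weights $a_0,a_1$ on two light states of energies $E_0,E_1$, with
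\begin{equation}\label{speed}
a_0+a_1\geq1-\epsilon,\qquad
\sum_ia_i\,[E_i'(p)-v(p)]^2\leq\epsilon'^{\,2}.
\end{equation}
Outside a fraction $\epsilon$ of the range, one weight alone is at least $1-\epsilon$. The same holds for antineutrinos.

(ii) Pair emission and splitting of the light states, and the decay $e\rightarrow e+\nu+\bar\nu$, are kinematically forbidden at all momenta.

(iii) A light state with $p\leq P$ cannot emit a photon of energy above $q_{\max}$.

(iv) The decays $\pi,K\rightarrow\mu+\nu_\mu$ are open for every meson energy and direction.

(v) All states other than the light ones have invariant mass above $\Lambda$.

We first recall the obstacle. Write $E(p)=p+\omega(p)$. Stability against pair emission with a collinear final neutrino of momentum $k<p$ requires $E(p)-E(k)<\sqrt{(p-k)^2+4m_e^2}$, and hence
\begin{equation}\label{limit}
\omega(p)-\omega(k)<\frac{2m_e^2}{p-k}.
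\end{equation}
One branch can thus keep the slope $1+\delta$ only over intervals shorter than $m_e\sqrt{2/\delta}$, after which $\omega$ must be reset. But the active neutrino need not belong to the same branch at all momenta. We use two branches that reset alternately, and arrange that the resetting branch is always sterile.

The theory contains two light Dirac fields $\psi=(\nu,s)$ and $N$ further Dirac fields $\chi_j$. Only $\nu_L$ belongs to an electroweak doublet, and all other components are singlets. Let $t=-\vec\sigma\cdot\vec p=i\vec\sigma\cdot\vec\nabla$, which equals $+p$ for left helicity and $-p$ for right helicity. Let the Pauli matrices $\tau_a$ act on chirality, with $\tau_3=+1$ on left-handed fields. The quadratic Lagrangian is
\begin{align}
{\cal L}={}&\psi^\dagger(i\partial_0-h_D)\psi+\chi^\dagger(iz\partial_0-K)\chi\nonumber\\
&-\chi^\dagger G\psi-\psi^\dagger G^\dagger\chi,\label{lag}\\
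h_D={}&(t\tau_3+m\tau_1)\otimes1_2,\nonumber\\
K={}&\bigoplus_{j=1}^N\big[(t-t_j)\tau_3+w\tau_1\big].\nonumber
\end{align}
Here $z,w>0$, the $t_j$ are real, and $G$ is a constant $2N\times4$ matrix that does not act on spin. In the notation of Ref.~\cite{ZhouMa}, each $\chi_j$ has $\Delta^{00}=z-1$, so its maximal velocity is $1/z$. The constants $t_j$ are CPT-odd axial coefficients $b^0$ of the standard model extension~\cite{SME}. The kinetic term of $\nu_L$ is the standard one. Its other terms come from Yukawa couplings, through $\nu_L\rightarrow\tilde H^\dagger\ell/\langle H\rangle$, where $\ell$ and $H$ are the lepton and Higgs doublets. The theory is therefore gauge invariant, and it conserves lepton number. Its one-particle Hamiltonian is
\begin{equation}\label{ham}
h(t)=\begin{pmatrix}h_D(t)&G^\dagger/\sqrt z\\ G/\sqrt z&K(t)/z\end{pmatrix},\qquad t\in\mathbb R .
\end{equation}
The negative eigenvalues are filled in the vacuum, so an eigenvalue $\lambda$ gives a particle or antiparticle of momentum $|t|$ and energy $|\lambda|$.

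Next we design the light spectrum, beginning with a baseline. Put
\begin{equation}
A=\min\Big\{\frac m4,\frac{m_e^2}{4P}\Big\},\qquad \kappa=\frac A{4P}.
\end{equation}
Equation~(\ref{mass}) gives $m^2\leq AP_0$ and $16A\leq P_0$. The function $\omega_m(p)=\sqrt{p^2+m^2}-p$ reaches $2A$ at $p_*=m^2/4A-A$, which lies in $(0,P_0/4)$. Choose a smooth function $\omega_b$ with
\begin{equation}\label{base}
\omega_b(p)=\begin{cases}\omega_m(p),&p\leq p_*\ \text{or}\ p\geq3P,\\ A-\kappa p,&P_0/2\leq p\leq2P,\end{cases}
\end{equation}
such that $-1\leq\omega_b'<0$ everywhere and $\omega_b'\leq-\kappa$ on $[0,2P]$. This is possible because the mean slope across the first gap lies strictly between $-1$ and $-\kappa$, and because $\omega_m(3P)<A/6$ while $\omega_b(2P)=A/2$. Set $E_b=p+\omega_b$. We have $\omega_b\leq2A$ beyond $p_*$ and $\omega_b\leq A$ beyond $P_0/2$, so
\begin{equation}\label{basemass}
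0<E_b^2-p^2=2p\,\omega_b+\omega_b^2\leq7AP .
\end{equation}

Now extend $u=v-E_b'$ smoothly to $[P_0/2,2P]$, and let $\bar u>0$ bound $|u|$ there. Divide the range into $J$ cells $[p_n,p_{n+1}]$, with $p_n=P_0+nL$ and $0\leq n<J$. Take the cell length $L\leq P_0/2$ so small that $\eta\equiv4L\bar u$ satisfies
\begin{equation}\label{eta}
\eta\leq A/16,\qquad4\eta(1+1/\kappa)\leq q_{\max}.
\end{equation}
Let $\beta$ and $\zeta$ be smooth functions with values in $[0,1]$. The function $\beta$ equals 1 on $[-\frac14,\frac54]$ and is supported in $(-\frac12,\frac32)$. The function $\zeta$ equals 1 near $[P_0,P]$ and is supported in $(P_0/2,2P)$. For $i=0,1$ define
\begin{align}
f_i(p)={}&(-1)^i\,2L\bar u\,\zeta(p)\nonumber\\
&+\sum_{n\equiv i\ ({\rm mod}\,2)}\beta\Big(\frac{p-p_n}L\Big)\int_{p_n}^pu(k)\,dk .\label{saw}
\end{align}
The terms of each sum have disjoint supports, and each is at most $\frac32L\bar u$ in modulus. Hence $|f_i|\leq\eta$, and $f_0-f_1\geq L\bar u$ in the range. Moreover $f_i'=u$ at every point of the range within $L/4$ of a cell with $n\equiv i$.

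Let the angle $\theta(p)$ be $0$ on even cells and $\pi/2$ on odd cells, except within $\epsilon L/2$ of an interior cell edge. There it changes smoothly, with $|\theta'|\leq2/(\epsilon L)$. Outside the range it is constant. In the basis $(\nu,s)$ put $r_0=(\cos\theta,\sin\theta)^T$ and $r_1=(-\sin\theta,\cos\theta)^T$. Our target Hamiltonian is
\begin{equation}\label{target}
h_0(t)=\frac{t\tau_3+m\tau_1}{\sqrt{t^2+m^2}}\otimes\sum_i(E_b+f_i)\,r_ir_i^T,
\end{equation}
where the second factor is evaluated at $p=|t|$. Its eigenvalues are $\pm(E_b+f_i)$, and they are simple in the range. At $t=p$ the weights of $\nu_L$ on the two positive ones are
\begin{equation}
(a_0,a_1)=\frac12\Big(1+\frac p{\sqrt{p^2+m^2}}\Big)(\cos^2\theta,\sin^2\theta).
\end{equation}
Their sum is at least $1-\epsilon^2/4$. Wherever $a_i\neq0$ in the range we have $f_i'=u$, so that $(E_b+f_i)'=v$. This holds also in the switching intervals, where both branches have slope $v$. The negative eigenvalues at $t=-p$ have the same weights. Thus $h_0$ satisfies (i), with the second sum in Eq.~(\ref{speed}) exactly zero.

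We now show that the local theory (\ref{lag}) reproduces $h_0$. The difference $F=h_0-h_D$ is Hermitian, smooth, and supported in $|t|\leq3P$. Consider its Poisson integral
\begin{equation}
F_w(t)=\frac1\pi\int\frac{w\,F(t')\,dt'}{(t-t')^2+w^2}.
\end{equation}
As $w\rightarrow0$, $F_w$ and $F_w'$ tend uniformly to $F$ and $F'$, and for $|t|>6P$ they are $O(w/t^2)$. So $F_w\rightarrow F$ in the norm
\begin{equation}\label{norm}
\|F\|_*=\sup_t\,(m+|t|)\big(\|F(t)\|+m\|F'(t)\|\big).
\end{equation}
At fixed $w$, the Riemann sums of the integral converge in the same norm, because the kernel and its derivatives are $O(1/t^2)$ uniformly on the support of $F$. Diagonalizing each sampled matrix, we obtain finite sums
\begin{equation}\label{R0}
R_0(t)=\sum_{j=1}^N\frac{\varsigma_j\,w\,g_jg_j^\dagger}{(t-t_j)^2+w^2},\qquad\varsigma_j=\pm1,
\end{equation}
with $g_j\in\mathbb C^4$ and $\|R_0-F\|_*$ as small as we wish. The inverse of the $j$th block of $K$ is that block divided by $(t-t_j)^2+w^2$. Choosing the $j$th block of $G$ to be $(1,-\varsigma_j)^Tg_j^\dagger/\sqrt2$ therefore gives
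\begin{equation}
R_0=-G^\dagger K^{-1}G .
\end{equation}
The couplings stay small, since ${\rm Tr}\,G^\dagger G$ tends to $\pi^{-1}\int{\rm Tr}|F|\,dt<10AP<3m_e^2$.

Fix $K$ and $G$ in this way, and let $z$ be small. Constants denoted by $C$ do not depend on $t$ or $z$. The smallest modulus of an eigenvalue of $K$ is
\begin{equation}
d(t)=\min_j\sqrt{(t-t_j)^2+w^2}\geq(m+|t|)/C .
\end{equation}
For $|\lambda|\leq d/2z$ the matrix $K/z-\lambda$ has $N$ positive and $N$ negative eigenvalues. Eliminating this block, as in the Feshbach reduction~\cite{Feshbach}, shows that $h-\lambda$ is congruent to $(h_D+R_\lambda-\lambda)\oplus(K/z-\lambda)$, where
\begin{gather}
R_\lambda=-G^\dagger(K-z\lambda)^{-1}G,\qquad\|R_\lambda\|\leq2\|G\|^2/d,\nonumber\\
\|R_\lambda-R_0\|\leq2z|\lambda|\,\|G\|^2/d^2 .\label{Rlam}
\end{gather}
For small $z$ we have $\|h_D+R_\lambda\|\leq Cd<d/2z$ at all $t$. By Sylvester's law of inertia, $h$ then has $N$ eigenvalues below $-d/2z$, $N$ above $d/2z$, and four light eigenvalues $\lambda_1\leq\dots\leq\lambda_4$ between them. The heavy ones obey $|\lambda|>(m+|t|)/(2Cz)$. This exceeds $\sqrt{t^2+\Lambda^2}$ for small $z$, which proves (v).

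The same count at $\lambda=\lambda_a$ shows that $\lambda_a$ is the $a$th eigenvalue of $h_D+R_{\lambda_a}$. In particular $|\lambda_a|\leq Cd$. Let $\lambda_a^0$ be the $a$th eigenvalue of $h_0$. Weyl's inequality and Eq.~(\ref{Rlam}) give
\begin{equation}\label{error}
|\lambda_a-\lambda_a^0|\leq\frac{\|R_0-F\|_*+Cz}{m+|t|}.
\end{equation}
Since $(m+p)\,\omega_b(p)$ has a positive lower bound, we can make this error smaller than $\min\{\eta,\omega_b/8\}$ everywhere, by choosing first $R_0$ and then $z$. The $f_i$ obey the same bound, because they vanish unless $\omega_b\geq A/2\geq8\eta$. Every light state therefore satisfies
\begin{equation}\label{strip}
|\omega-\omega_b(p)|\leq\min\{2\eta,\ \omega_b(p)/4\}
\end{equation}
at all momenta. The heavy states have $\omega\geq\omega_b$, by (v) and Eq.~(\ref{basemass}).

In the range $P_0\leq|t|\leq P$ the convergence is stronger. There $h_D+R_\lambda$ tends to $h_0$ together with its first derivatives in $t$ and $\lambda$, for bounded $\lambda$, and the eigenvalues of $h_0$ are simple. By the implicit function theorem, each $\lambda_a$ and the $\psi$ component $x$ of its eigenvector converge uniformly, together with their first derivatives in $t$. The $\chi$ component is $-\sqrt z(K-z\lambda_a)^{-1}Gx$, which tends to zero with its derivative. Hence the weights, slopes and projectors approach those of $h_0$, and (i) holds for the local theory.

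We can now examine the Cherenkov-like processes. All states are time-like. By Eqs.~(\ref{basemass}) and (\ref{strip}), a light state has
\begin{equation}\label{invmass}
0<E^2-p^2\leq\tfrac{25}{16}\cdot7AP<3m_e^2 .
\end{equation}
A final state containing $e^+e^-$ and any neutrino has invariant mass above $2m_e$, so pair emission is forbidden. Likewise $e\,\nu\bar\nu$ has invariant mass above $m_e$, so the electron is stable.

For splitting, let the three final momenta have moduli $k_a$. The triangle inequality gives $\sum_ak_a\geq p$, and so $\sum_a\min(k_a,p)\geq p$. Writing $y_+=\max(y,0)$, the final energy obeys
\begin{align}
E_f-p&\geq\sum_{a=1}^3\Big[(k_a-p)_++\tfrac34\omega_b(k_a)\Big]\nonumber\\
&\geq\tfrac94\,\omega_b(p).
\end{align}
The last step uses $\omega_b'<0$ when $k_a\leq p$, and $\omega_b'\geq-1$ when $k_a>p$. The initial energy is at most $p+\frac54\omega_b(p)$. Splitting is thus forbidden, whatever the branches and flavors of the products, and (ii) is proved.

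Suppose that a light state with $p\leq P$ emits a photon of energy $q$ and is left with momentum $k$. Momentum conservation gives $q\geq p-k$, so the final $\omega$ is at most the initial one. Equation~(\ref{strip}) then yields
\begin{equation}
\omega_b(k)-\omega_b(p)\leq4\eta,\qquad q\leq E_b(p)-E_b(k)+4\eta .
\end{equation}
The first inequality implies $p-k\leq4\eta/\kappa$. Since $0\leq E_b'<1$, the second implies $q\leq4\eta(1+1/\kappa)\leq q_{\max}$, which is (iii). No theory can close this channel completely when $E'>1$. For small $q$ the released energy exceeds $q$ if the photon goes forward and is negative if it goes backward, so energy is conserved at some intermediate angle.

We turn to the production of the neutrinos. For a meson $X=\pi,K$ of momentum $\vec Q$, the decay requires a zero of the continuous function
\begin{equation}
D(\vec k)=E_i(k)+E_\mu(\vec Q-\vec k)-E_X(\vec Q).
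\end{equation}
By Eq.~(\ref{invmass}), $D$ lies strictly between the corresponding functions for ordinary neutrinos of mass $0$ and $2m_e$. Both of those decays are open, because $m_X>m_\mu+2m_e$. So $D$ takes both signs, and its zeros lie in the shell between the two ordinary decay surfaces. This proves (iv). In contrast with Ref.~\cite{ZhouMa}, no special direction is involved. For $\Lambda>m_K$, the heavy states are not produced.

The speed in (i) is also the one seen in a time-of-flight measurement. Let $\varphi(\vec p)$ be a normalized wave packet of left helicity supported in the range. Let $e_\nu$ be the basis vector of $\nu_L$, and let $\Pi_i$ be the projectors on the two light neutrino states. The produced state at time $T$ is $\Psi_T=\sum_ie^{-iE_iT}\Pi_ie_\nu\varphi$. With $\vec x=i\nabla_p$,
\begin{align}
(\vec x-Tv\hat p)\Psi_T=\sum_ie^{-iE_iT}\big[&T(E_i'-v)\hat p\,\Pi_ie_\nu\varphi\nonumber\\
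&+\Pi_ie_\nu\,\vec x\varphi+i\hat p\,\Pi_i'e_\nu\varphi\big].\nonumber
\end{align}
For $h_0$ one has $\|\Pi_i'\|\leq|\theta'|+m/2p^2$. A sufficiently close approximation thus has $\sum_i\|\Pi_i'\|\leq5/(\epsilon L)$. The orthogonality of the projectors and Eq.~(\ref{speed}) then give
\begin{equation}\label{tof}
\|(\vec x-Tv\hat p)\Psi_T\|\leq\epsilon'T+\|\vec x\varphi\|+\frac5{\epsilon L}.
\end{equation}
The whole packet moves at $v$, with no late tail. Outside the switching intervals the amplitude to remain active has modulus $|\sum_ia_ie^{-iE_iT}|\geq1-2\epsilon$, so the loss to sterile states is also arbitrarily small.

As an illustration, take the original OPERA value $\delta=2.5\times10^{-5}$ from 1 to 200~GeV, with $m=0.05$~eV, $\epsilon=10^{-2}$ and $\epsilon'=10^{-8}$. Then $A=0.0125$~eV, and we may choose $\bar u=3\times10^{-5}$ and $L=10^{-3}$~eV. Over 730~km the packet gains 18~m on light, while Eq.~(\ref{tof}) adds less than 11~cm to its initial width. No pair is emitted, no neutrino splits, and a radiated photon carries at most 31~MeV.

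The construction uses CPT-odd terms, very many fields and fast singlets. We now show that each of these features is needed.

First, consider an isotropic theory with only modified maximal velocities and ordinary masses. Its Hamiltonian has diagonal blocks $tV_L$ and $-tV_R$, with positive matrices $V_{L,R}$, and an off-diagonal mass block $M$. Let $(x,y)$ be a normalized eigenvector with $E>0$ at $t=p$. Then $M^\dagger x=(E+pV_R)y$, and the Hellmann--Feynman formula gives
\begin{equation}
pE'=E-2{\rm Re}\,x^\dagger My=E-2y^\dagger(E+pV_R)y\leq E .
\end{equation}
So $E'\geq1+\delta$ forces $E^2-p^2\geq2\delta p^2$, and the threshold of Ref.~\cite{CG} returns for any number of fields. Isotropic Lorentz violation matrices and masses alone cannot give our result.

Second, let $h(t)$ be any Hermitian matrix of size $\cal N$ that is linear in $t$. Suppose that at each $p\in[P_0,P]$ some branch has $E'\geq1+\delta$ and $0\leq E^2-p^2\leq4m_e^2$. That branch has $0\leq\omega\leq\Omega\equiv2m_e^2/P_0$. The branches $\omega_a(t)$ can be chosen analytic~\cite{KatoBook}. For all but finitely many $\omega$, the function $\det[h(t)-t-\omega]$ is a nonzero polynomial in $t$ of degree at most $\cal N$. The branches therefore cross the level $\omega$ at most $\cal N$ times in all. Their total variation inside the strip $[0,\Omega]$ is the integral of this crossing number, so it is at most ${\cal N}\Omega$. It is also at least $\delta(P-P_0)$. Hence
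\begin{equation}\label{count}
{\cal N}\geq\frac{\delta\,P_0(P-P_0)}{2m_e^2}.
\end{equation}
The OPERA value between 10 and 40~GeV already requires ${\cal N}>10^4$.

Third, take any Hermitian Hamiltonian $\vec V\cdot\vec p+B$, possibly anisotropic, with $\|\hat n\cdot\vec V\|\leq c$ in every direction and $c>1$. Let $\Phi$ be a normalized eigenvector of energy $E\geq3m_e$ and velocity $\langle\Phi|\vec V|\Phi\rangle=v\hat n$. Assume that pair emission into every positive-energy state is kinematically forbidden. For a momentum transfer $r\hat n$, put $\rho=\sqrt{r^2+4m_e^2}$ and
\begin{equation}
Y=E-\vec V\cdot(\vec p-r\hat n)-B .
\end{equation}
If $\rho<E$, stability implies that $Y$ has no eigenvalue in $(\rho,E)$. We may then use the argument of Temple and Kato~\cite{Temple}, namely $(Y-\rho)(Y-E)\geq0$. Since $Y\Phi=r\,\hat n\cdot\vec V\Phi$, the expectation value in $\Phi$ gives $r^2c^2-(\rho+E)rv+\rho E\geq0$. Therefore
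\begin{align}
v-1&\leq\frac{r^2(c^2-1)+(\rho-r)(E-r)}{r(\rho+E)}\nonumber\\
&\leq\frac{(c^2-1)r}E+\frac{2m_e^2}{r^2}.
\end{align}
Choose $r^3=4m_e^2E/(c^2-1)$, for which the last line equals $6m_e^2/r^2$. If $r\leq E/3$, then $\rho<E$ and the argument applies. If $r>E/3$, then directly $v-1\leq(c^2-1)/2=2m_e^2E/r^3<6m_e^2/r^2$. In both cases
\begin{equation}\label{bound}
v-1\leq\frac32\left[\frac{2m_e(c^2-1)}E\right]^{2/3}.
\end{equation}
This holds at each momentum and for any number of fields. The OPERA value at 17~GeV requires $c-1>5\times10^{-4}$. Also, no finite $c$ allows a stable constant $\delta>0$ at all energies, so the finite range in (i) cannot be removed.

The exponent in Eq.~(\ref{bound}) is optimal. Take one Dirac field with $E(k)=\sqrt{c^2k^2+M^2}$, whose mass $M$ can be adjusted to give any $v<c$ at energy $E$. After a momentum transfer of modulus $r$, the squared energy is at least $E^2-2Evr+c^2r^2$. Pair emission needs this to be at most $(E-\rho)^2$ with $\rho\leq E$, that is
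\begin{equation}
v\geq\frac\rho r+\frac{(c^2-1)r^2-4m_e^2}{2Er}.
\end{equation}
At fixed $c$ and large $E$, the minimum of the right side exceeds 1 by $\frac32[m_e(c^2-1)/E]^{2/3}[1+o(1)]$. All slower states are stable, so Eq.~(\ref{bound}) is asymptotically attained up to a factor $2^{2/3}$.

The ICARUS collaboration found no pairs radiated by the CERN neutrino beam~\cite{ICARUS}. The theory (\ref{lag}) predicts none for any $v(p)$, so that search could not by itself have excluded the OPERA speed. The same applies to the survival of the highest-energy neutrinos and electrons, because $P$ is arbitrary and $v(p)$ may lie on either side of 1. The limits of Refs.~\cite{KM3,CCR,Bustamante} remain valid for the dispersion laws assumed there. They do not extend to all local theories in which only the neutrino sector violates Lorentz invariance.

In summary, any neutrino speed on a finite range of momenta is compatible with locality, gauge invariance, ordinary conservation laws, open pion decay, and the exact kinematic prohibition of pair emission, splitting and electron decay. Equations~(\ref{count}) and (\ref{bound}) give the price of such stability. Our result is an existence theorem at tree level. The model is finely tuned, its $N$ and $1/z$ lie far above these lower bounds, and we have not studied its radiative corrections or its cosmology. It gives no reason to believe that neutrinos are superluminal. It shows that time-of-flight measurements such as Ref.~\cite{opera13} test something that the absence of these decays does not.

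\end{document}
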